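\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{array}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=red, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}}
\newcommand{\done}{\hfill $\Box$\medskip}

\title{Optimal Open Shop Schedules on Any Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the nonpreemptive OPEN SHOP problem, every schedule has length at least
the maximum machine load $M$. A theorem of Fiala from 1983 states that this
bound is attained whenever $M$ is large compared to the length $K$ of the
longest operation. The ratio $M/K$ required by this theorem, and by its
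improvements, grows with the number $m$ of machines. The best published
bound is $O(m)$.

We show that the number of machines is irrelevant. A schedule of length
exactly $M$ exists as soon as every job, with $K$ added to the length of
each of its operations, has total length at most $(1-o(1))M$, where the
$o(1)$ term is a negative power of $M/K$. The schedule can be found in
expected polynomial time.

In particular, if every job has at most $\mu$ operations, then
$M\ge(2+o(1))\mu K$ suffices, for any number of machines and jobs. The
constant $2$ is optimal.
\end{abstract}

\section{Introduction}

\subsection{The problem}
In an open shop, each job has to visit certain machines, in any order.
We study when all the work can be completed in the time that the busiest
machine needs on its own.

\begin{definition}
\textbf{(Open Shop)} An instance consists of $m$ machines and $n$ jobs. A job
is a set of operations, at most one on each machine, and each operation $e$
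has a length $p_e>0$. A schedule assigns to each operation an interval
$[s_e,s_e+p_e)$, with $s_e\ge0$, so that operations of the same job, or on
the same machine, receive disjoint intervals. The goal is to minimize the
length $\max_e(s_e+p_e)$ of the schedule.
\end{definition}

The \textit{load} of a machine is the total length of its operations. Let $M$
be the maximum load and let $K=\max_e p_e$. For a job $J$, let $\ell(J)$ be
the total length of its operations and let $\mu(J)$ be their number. An
instance is \textit{normal} if it has a schedule of length $M$. Such a
schedule is optimal.

\begin{definition}
\textbf{(Thresholds)} Let $\eta(m)$ be the infimum of all $r$ such that
every instance with $m$ machines and $M\ge rK$ is normal. Let
$\eta^*(\mu)$ be the infimum of all $r$ such that every instance with at
most $\mu$ operations per job and $M\ge rK$ is normal, whatever the
number of machines.
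\end{definition}

Clearly $\eta(m)\le\eta^*(m)$. Bounds on $\eta$ do not by themselves show that
$\eta^*(\mu)$ is finite, as an instance with three operations per job may
have arbitrarily many machines.

\subsection{Hardness and known bounds}
Gonzalez and Sahni \cite{GS} showed that Open Shop is NP-hard for three
machines, and that if operations may be interrupted, then the optimum is
$\max\{M,\max_J\ell(J)\}$. When $m$ is part of the input, the problem is
NP-hard to approximate within any factor below $5/4$ \cite{WH}.

Fiala \cite{Fi} proved that $\eta(m)=O(m\log m)$. Sevastyanov \cite{Se}
proved that $2m-2\le\eta(m)\le m^2-1+\frac1{m-1}$ for $m\ge3$, and that the
problem remains NP-hard when $1<M/K<2m-3$. He later showed that $2m-2$ is the
correct threshold when every job has the same length on all machines
\cite{Se2}. Estimating $\eta(m)$ is Open Problem 12.2 in \cite{LS}; see also
the survey of Woeginger \cite{Wo}. Recently Cherniavskii, Koshelev,
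Kupavskii, Moiseev, Ozhegov and Shekhovtsov \cite{CK} determined its order of
magnitude, proving that $\eta(m)=O(m)$ by a polynomial time algorithm.

All these conditions require $M/K$ to grow with the number of machines. We
are not aware of an earlier finite bound on $\eta^*(\mu)$ for any $\mu\ge3$.

\subsection{Our contribution}
Our main result is a criterion for normality that examines one job at a time.
Put $\alpha=1/3000$. We make no attempt to optimize this exponent.

\begin{theo}
\label{tmain}
There is an absolute constant $C$ such that every instance in which each job
$J$ satisfies
$$
\ell(J)+\mu(J)K\le M-CM^{1-\alpha}K^{\alpha}
$$
is normal. For rational lengths, a schedule of length $M$ can be found by a
randomized algorithm in expected polynomial time.
\end{theo}

There is no restriction on the number of machines, the number of jobs, or the
length of the shortest operation. The term $\mu(J)K$ is the time that a job
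may lose by waiting, at each of its machines, for one operation to finish.
Thus the competition between jobs costs only a lower order term.
The theorem determines $\eta^*$ asymptotically.

\begin{theo}
\label{tmu}
For every $\mu\ge2$,
$$
2\mu-2\le\eta^*(\mu)\le2\mu+O(\mu^{1-\alpha}).
$$
\end{theo}

\noindent
\textbf{Remark:} Together with the hardness result of \cite{Se}, this shows
that for jobs with at most $\mu$ operations the problem changes from NP-hard
to tractable at $M/K=(2+o(1))\mu$. \\

The lower bound in Theorem \ref{tmu} is due to Sevastyanov. A small extension
of it shows that neither of the two terms on the left side of the criterion
can be multiplied by a constant smaller than $1$.

\begin{theo}
\label{tlow}
Let $a\ge1$ and $b\ge0$ be integers with $2a+b\ge3$, and let $0<\epsilon<1$.
There is an instance with $K=1$ and $M=1+(2a+b-3)(1-\epsilon)$ that is not
normal, in which one job has $a$ operations of length $1$ and $b$ of length
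$\epsilon$, and every other job has a single operation.
\end{theo}

The table lists values of $M/K$ that guarantee normality. Its last row is a
special case of the first.

\begin{center}
\begin{tabular}{ | m{4.4cm} | m{2.3cm} | m{2.6cm} | m{1.9cm} | }
\hline
Instances & Published upper bound & This paper & Lower bound \\
\hline
At most $\mu$ operations per job & $O(m)$ & $(2+o(1))\mu$ & $2\mu-2$ \\
\hline
The same, with $\ell(J)=o(\mu K)$ for all $J$ & $O(m)$ & $(1+o(1))\mu$ & $\mu-1$ \\
\hline
$m$ machines & $O(m)$ & $(2+o(1))m$ & $2m-2$ \\
\hline
\end{tabular}
\end{center}

The proof combines several known ideas. Sorting operations and grouping
consecutive ones is the linear grouping of Fernandez de la Vega and Lueker
\cite{FL}. Random shifts controlled by the Local Lemma were used in scheduling
by Leighton, Maggs and Rao \cite{LMR}. The connection between open shops and
bipartite edge coloring is classical, and underlies the algorithm of \cite{GS}
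for interruptible operations. The difficulty here is that a fully loaded
machine may never be idle, so every rounding step must be exact on the side of
the machines.

Section 2 contains the notation and tools. Section 3 contains the upper
bounds, and Section 4 the lower bounds. In Section 5 we give an extension to
arbitrary instances and describe what remains open.

\section{Notation and tools}

Scale the instance so that $K=1$, and write $L$ for the maximum load. The
hypothesis of Theorem \ref{tmain} implies $L^\alpha>C$, so by choosing $C$
large we may assume that $L$ exceeds any given absolute constant. Let
$\lambda$ be the largest odd integer with $\lambda^{3000}\le L$, and put
$$
h=\lambda^{10},\qquad P=(\lambda+1)h,\qquad B=\lambda^{1000},\qquad
\gamma=\lambda^{-6}.
$$
All inequalities below are claimed for sufficiently large $\lambda$, and all
implicit constants are absolute. We write $x=y\pm z$ for $|x-y|\le z$.

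By adding jobs with a single operation of length at most $1$, we may assume
that every machine has load exactly $L$. Define the \textit{cost} of an
operation $e$ to be $1+p_e$, and let $c(J)$ be the total cost of job $J$.
Taking $C\ge80$, we have
\begin{equation}
\label{ecost}
c(J)\le(1-40/\lambda)L\qquad\text{for every job }J.
\end{equation}
In particular, every job has at most $L$ operations. The job containing $e$ is
denoted by $J_e$.

We use the following standard facts; see \cite{AS} and \cite{Sc}.

\begin{itemize}
\item (Hoeffding) If $X$ is a sum of $N$ independent random variables with
values in $[0,A]$, then $\Pr[|X-\mathbb EX|>s]\le2e^{-2s^2/(NA^2)}$.

\item (Chernoff) If $X$ is a sum of independent indicator variables and
$\mathbb EX\le\nu$, then $\Pr[X>\nu+s]\le e^{-s^2/(2\nu+s)}$.

\item (Local Lemma) Consider finitely many bad events determined by
independent random variables. If each has probability at most $e^{-\lambda}$
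and shares variables with at most $L^{10}$ others, then some outcome avoids
all of them. This follows from the symmetric Local Lemma, as
$L<(\lambda+2)^{3000}$.

\item (Integrality) A nonnegative matrix with row sums $1$ and integer column
sums is a convex combination of $0/1$ matrices with the same row and column
sums.

\item (K\H{o}nig) A bipartite multigraph of maximum degree $w$ has a proper
edge coloring with $w$ colors.
\end{itemize}

\section{Upper bounds}

Here is an outline of the proof of Theorem \ref{tmain}. On each machine we
collect most of the work into groups of operations of almost equal length. The
other operations are placed greedily. We then fix a draft schedule with no
idle time, in which every group owns a nearly periodic sequence of slots. The
operations of a group can be permuted among its slots with almost no effect on
the timing.

The time of each job is divided into long frames. For each frame the job
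chooses one pattern of slots, and accepts only groups that follow this
pattern. We distribute the operations of each group among the frames, first
fractionally and then integrally. A frame has room for many operations, so the
rounding errors fit into the slack in (\ref{ecost}). Finally, K\H{o}nig's
theorem orders the operations inside the frames.

\subsection{Groups and runs}

A \textit{group} is a set $G$ of operations on one machine, and $p_G$ denotes
their average length. A \textit{run} is a collection of disjoint groups on one
machine, all of the same size $N$. Its \textit{step} is $t=\sum_Gp_G$, so its
total length is $Nt$. The group containing $e$ is denoted by $G_e$.

\begin{lemma}
\label{lruns}
The operations of each machine $i$ can be partitioned into runs and a set of
\textit{exceptional} operations, of total length $x_i$, so that the following
hold for some $\theta_i\in[\lambda^{-18}/40,\,\lambda^{-1}/10]$.
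\begin{enumerate}[label=(R\arabic*)]
\item $x_i\le2\lambda^{-15}L$ and $x_i/\theta_i\le20\lambda^{-14}L$.
\item Every run satisfies $B\le N\le L^2$, $Nt\ge B$ and
$\lambda^{-18}/2\le t\le3$, and each of its operations satisfies
$p_e\le t-10\theta_i$.
\item In every run, $\sum_e|p_e-p_{G_e}|\le\lambda^{-19}$.
\item Every run is either \textit{ordinary} or \textit{fine}. An ordinary run
has $N=B$, and $t\le1+p_e+2/\lambda$ for each of its operations $e$. The
ordinary runs of a machine contain at most $L^4$ operations in total. A fine
run has $N\ge\lambda^3L/2$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lruns}}
Call an operation \textit{tiny} if its length is less than $L^{-3}$. There are
at most $L^4$ other operations on the machine. Sort them by decreasing length
and cut the list into groups of $B$ consecutive operations. Go through the
groups in order, closing a run as soon as its step is at least $1+1/\lambda$.
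The incomplete group and the incomplete run at the end, of total length at
most $3B$, are declared exceptional.

The \textit{range} of a set of operations is the difference between its
largest and smallest lengths. The ranges of the runs add up to at most $1$, so
at most $B\lambda^{19}$ runs have range larger than $\lambda^{-19}/B$. Each
has length less than $3B$, and we declare their operations exceptional too.
So far the exceptional operations have total length $O(\lambda^{2019})$.

The remaining runs are the ordinary ones. The ranges of the groups of a run
add up to at most the range of the run, which gives (R3). If $G$ is the last
group of the run, then $1+1/\lambda\le t<1+1/\lambda+p_G$, and
$p_G\le p_e+1/\lambda$ for every $e$ in the run. This gives the bound on $t$
in (R4), as well as $p_e\le t-1/\lambda$.

Let $d$ be the total length of the tiny operations. If $d<\lambda^{-15}L$,
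declare them all exceptional and put $\theta_i=\lambda^{-1}/10$. Otherwise put
$\theta_i=\lambda^{-18}/40$, sort the tiny operations, and cut the list into
groups of size $N=\lfloor\lambda^{18}d\rfloor$. The incomplete group has
length less than $1$ and is declared exceptional. The other groups form one
fine run. Its step lies between $\lambda^{-18}/2$ and $2\lambda^{-18}$, and it
satisfies (R3) because $NL^{-3}\le1/L$. In this case
$x_i=O(\lambda^{2019})$. In both cases the remaining bounds follow from
$L\ge\lambda^{3000}$.
\done

Operations that lie in runs are called \textit{regular}. Let $c_r(J)$ and
$c_x(J)$ be the total costs of the regular and of the exceptional operations
of $J$, and put
$$
\rho_J=\frac{c_r(J)}{L}+\frac{20}{\lambda}.
$$
By (\ref{ecost}), $1-\rho_J\ge c_x(J)/L+20/\lambda$.

\subsection{Frames}

Let $\Gamma$ be the set of integers $g$ with $-\lambda\le g\le L/h$. For
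$g\in\Gamma$, the \textit{frame} $F_g$ is the time interval
$$
F_g=\big[\,gh-h/2,\ (g+\lambda)h+h/2\,\big),
$$
which has length $P$. Every job $J$, independently, chooses
$k_J\in\{\lambda+1,\lambda+2\}$ and then a residue class modulo $k_J$, both
uniformly at random. The \textit{frames of $J$} are the $F_g$ with $g$ in this
class. They are pairwise disjoint. Each of them, independently, is
\textit{open} with probability $\rho_J$ and \textit{reserved} otherwise. Open
frames will hold regular operations, and reserved frames exceptional ones.

Put $b(J,g)=k_J/\rho_J$ if $F_g$ is an open frame of $J$, and $b(J,g)=0$
otherwise. Then $0\le b(J,g)\le\lambda^2$ and $\mathbb E\,b(J,g)=1$. Call two
distinct elements of $\Gamma$ \textit{linked} if they are congruent modulo
$\lambda+1$ or modulo $\lambda+2$. Since $\lambda$ is odd, the numbers
$\lambda$, $\lambda+1$ and $\lambda+2$ are pairwise coprime.

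\begin{lemma}
\label{lframes}
The choices can be made so that for every job $J$ and every group $G$:
\begin{enumerate}[label=(F\arabic*)]
\item The reserved frames of $J$ that lie in $[0,L]$ have total length at
least $c_x(J)+17L/\lambda$.
\item $\sum_{g\in A}b(J,g)=|A|\pm\gamma(|A|+\lambda^{20})$ for every
arithmetic progression $A\subseteq\Gamma$ with difference $\lambda$.
\item $\sum_{e\in G}b(J_e,g)=(1\pm\gamma)|G|$ for every $g\in\Gamma$.
\item $\sum_{e\in G}b(J_e,g)\,b(J_e,g')\ge|G|$ for all linked $g,g'$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lframes}}
We check that by Hoeffding's inequality each single condition fails with
probability at most $e^{-\lambda}$.

For (F1) and (F2), condition on $k_J$ and the residue class. The frames of $J$
in $[0,L]$ have total length at least $(1-2/\lambda)L$. With the required
probability, a fraction at least $1-\rho_J-1/\lambda$ of them are reserved,
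which gives (F1). The progression $A$ contains $|A|/k_J\pm1$ elements of the
residue class, so the sum in (F2) has mean $|A|\pm k_J$. It deviates from its
mean by more than $\gamma(|A|+\lambda^{20})/2$ with probability at most
$2e^{-\lambda^4/2}$.

The operations of $G$ belong to distinct jobs. Hence the sums in (F3) and (F4)
consist of $|G|\ge B$ independent terms, each at most $\lambda^4$. In (F3)
each term has mean $1$. In (F4), suppose $g\equiv g'\pmod k$ with
$k\in\{\lambda+1,\lambda+2\}$. The term of a job $J$ equals $k^2/\rho_J^2$
with probability $\rho_J^2/(2k)$, so its mean is at least $\lambda/2$.

Regard all the choices of one job as one variable. Each condition involves at
most $L^2$ jobs, and each job is involved in at most $L^4$ conditions. The
Local Lemma applies.
\done

From now on these choices are fixed.

\subsection{Exceptional operations}

\begin{lemma}
\label{lexc}
List the exceptional operations in any order. Each exceptional operation $e$,
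say on machine $i$, can be given a \textit{release time} $r_e\in[0,L-x_i]$ so
that:
\begin{enumerate}[label=(E\arabic*)]
\item The interval $W_e=[r_e-1/\lambda,\ r_e+1+p_e+2/\lambda)$ lies in a
reserved frame of $J_e$, and the intervals of one job are pairwise disjoint.
\item The exceptional operations on machine $i$ that precede $e$ in the list
and have release times in $[r_e-2P,r_e+2P]$ have total length at most
$\theta_i$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lexc}}
The \textit{class} of $e$ is $\lceil\lambda p_e\rceil\in\{1,\ldots,\lambda\}$.
If job $J$ has $n_j$ exceptional operations of class $j$, prepare for it
$n_j+\lceil L/\lambda^2\rceil$ windows of length $1+(j+3)/\lambda$. The windows
of $J$ have total length at most $c_x(J)+8L/\lambda$. Pack them one after
another into the reserved frames of $J$ in $[0,L]$. Less than $3$ units are
wasted in each frame, so by (F1) they fit. The release time of a window is its
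left endpoint plus $1/\lambda$.

Go through the list, and give each operation $e$ an unused window of its job
and class whose release time is at most $L-x_i$ and satisfies (E2). To see
that one exists, note that the release times of the windows of a job are at
least $1$ apart. Thus each earlier operation on machine $i$ is released within
$2P$ of at most $4P+1$ of them. By (R1), the number of excluded windows is at
most
$$
(4P+1)\,x_i/\theta_i+x_i+1=O(L/\lambda^3),
$$
whereas at least $L/\lambda^2$ windows of the class are unused.
\done

Applying (E2) to the last listed operation of a set gives the following.
\begin{enumerate}[label=(E\arabic*),start=3]
\item In any set of exceptional operations on machine $i$ whose release times
lie in an interval of length $2P$, all but one have total length at most
$\theta_i$.
\end{enumerate}

\subsection{The draft schedule}

Fix a machine $i$ and put $L_i=L-x_i$. Replace each group $G$ by $|G|$ empty
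\textit{slots} of length $p_G$. A run consists of $N$ consecutive
\textit{rounds} of length $t$. Each round contains one slot of each group of
the run, always in the same order. Arrange the runs one after another around a
circle of circumference $L_i$.

Call a point of the circle \textit{admissible} if it is an end of a run, or if
it separates two rounds of a run and is at distance at least $3h$ from both
ends of that run. Choose a uniformly random point, move backwards to the first
admissible point, and cut the circle there. This moves the point by at most
$4h$. If the machine has only one run, which is then fine, cut at its end
instead. We obtain a sequence of slots, in which at most one run is split into
two parts. A \textit{stretch} is an unsplit run or one of these parts.

The \textit{draft} of machine $i$ starts at time $0$. Whenever the machine is
free, it starts the first listed exceptional operation that has been released
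and not yet processed. If there is none, it starts the next slot.

\begin{lemma}
\label{ldraft}
The draft has no idle time and ends at time $L$. Every exceptional operation
$e$ starts in $[r_e,r_e+1+\theta_i]$. If the slots of every group are filled
with the operations of that group, in any order, and the resulting sequence is
processed with the true lengths and no idle time, then every start time changes
by at most $\theta_i$.
\end{lemma}

\pf{Lemma \ref{ldraft}}
The slots are not exhausted before time $L_i$, and by then all exceptional
operations have been released. Hence there is no idle time.

We prove the second claim by induction along the list. Whatever is in progress
at time $r_e$ ends by $r_e+1$. From then until $e$ starts, only operations
listed before $e$ are processed. By induction, those of them that start in
$[r_e,r_e+2]$ were released in $[r_e-2,r_e+2]$. By (E2) their total length is
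at most $\theta_i<1$, so $e$ starts by $r_e+1+\theta_i$.

Filling the slots does not change the total length of a run. Every prefix of
the sequence contains at most two incomplete runs, so by (R3) its length
changes by at most $2\lambda^{-19}\le\theta_i$.
\done

We next attach the slots to frames. Machine $i$ chooses a residue class modulo
$\lambda$ uniformly at random, independently of the cut. The intervals
$[gh,(g+\lambda)h)$ with $g$ in this class partition the time axis. Give each
round the index $g$ of the interval in which it starts. If the first index
used by a stretch is given to fewer than $h/(5t)$ of its rounds, give these
rounds the next index instead. Treat the last index symmetrically. A stretch
has at least $3h/t$ rounds, so afterwards every index that it uses is given to
at least $h/(5t)$ of its rounds.

By Lemma \ref{ldraft} and (E3), the exceptional operations that meet any time
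interval of length $P$ have total length less than $2$. It follows that the
rounds with index $g$ lie in $F_g$, at distance at least $h/4$ from its ends.
The two stretches of a split run are separated by another run, of length at
least $B$, so they use different indices.

For a group $G$, let $\Gamma(G)\subseteq\Gamma$ be the set of indices used by
its run. For $g\in\Gamma(G)$, let $w_g=w_g(G)$ be the number of slots of $G$ in
rounds with index $g$, and put $\bar w=\lambda h/t$. The construction gives:
\begin{enumerate}[label=(D\arabic*)]
\item $\Gamma(G)$ is a disjoint union of at most two arithmetic progressions
with difference $\lambda$, and $\sum_gw_g=|G|$.
\item $\bar w/(5\lambda)\le w_g\le2\bar w$ for all $g\in\Gamma(G)$, and
$w_g=(1\pm O(\lambda^{-11}))\bar w$ except possibly at the ends of the
progressions.
\item $|\Gamma(G)|\ge\lambda^{900}$, and $h/15\le w_g\le\lambda^{30}$ for all
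$g\in\Gamma(G)$.
\end{enumerate}
Here (D2) holds because $w_gt=\lambda h\pm O(1)$ when $g$ is not an end, and
(D3) follows from (D1), (D2) and (R2).

For a job $J$ and $g\in\Gamma$, let $R(J,g)$ be the set of regular operations
$e\in J$ with $g\in\Gamma(G_e)$. The next lemma says that the demand on every
frame of every job is below its capacity.

\begin{lemma}
\label{lload}
The cuts and the residue classes of the machines can be chosen so that for
every job $J$ and every $g\in\Gamma$,
$$
\frac{k_J}{\rho_J}\sum_{e\in R(J,g)}\frac1{|G_e|}\le1-\frac{12}{\lambda}.
$$
\end{lemma}

\pf{Lemma \ref{lload}}
By (R4), the operations in fine runs contribute at most $2\lambda^{-3}$ to the
sum, whatever the choices are.

Consider an operation $e\in J$ in an ordinary run with step $t$ on machine
$i$. For $s\in[0,L]$, let $u(s)$ be the total length of the exceptional
operations of this machine released by time $s$. This does not depend on the
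cut. By Lemma \ref{ldraft} and (E3), the time spent on slots before $s$ lies in
$[s-u(s),\,s-u(s)+2]$. Thus the run can meet $F_g$ only if the cut lies in a
fixed arc of length $Bt+P+2$. For this, the random point must lie in a fixed
arc of length $Bt+2P$. For $e\in R(J,g)$, the index $g$ must also lie in the
residue class of the machine. Therefore, by (R1) and (R4),
$$
\Pr[e\in R(J,g)]\le\frac1\lambda\cdot\frac{Bt+2P}{L_i}
\le\frac B\lambda\cdot\frac{1+p_e+3/\lambda}{(1-2\lambda^{-15})L}.
$$

Let $X$ be the number of operations of $R(J,g)$ in ordinary runs. It is a sum
of independent indicators, one for each machine involved, and
$\mathbb EX\le\frac B\lambda\big(c_r(J)/L+4/\lambda\big)$. By Chernoff's
inequality, $X$ exceeds this bound by more than $B/\lambda^2$ with probability
at most $e^{-B/(3\lambda^3)}$. This bad event depends on at most $L$ machines,
and by (R4) each machine is involved in at most $L^5$ such events. By the
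Local Lemma we can avoid all of them. The sum in the lemma is then at most
$\frac1\lambda\big(c_r(J)/L+6/\lambda\big)$, and
$$
\frac{\lambda+2}{\lambda}\cdot\frac{c_r(J)/L+6/\lambda}{\rho_J}
\le\frac{c_r(J)/L+8/\lambda}{\rho_J}
=1-\frac{12}{\lambda\rho_J}\le1-\frac{12}\lambda .
$$
This proves the lemma.
\done

From now on the drafts are fixed.

\subsection{Templates}

A \textit{template of size $w$} in the frame $F_g$ is a sequence of intervals
$$
I_j=[a_j,\,a_j+\hat t\,)\subseteq F_g,\qquad
a_j=a+j\hat t+\hat z\cdot\mathbf 1[j\ge j_0],\qquad 0\le j<w.
$$
Here $1\le j_0\le w\le\lambda^{30}$ are integers, and $a$, $\hat t\in(0,3]$ and
$\hat z\in[0,1]$ are multiples of $\lambda^{-50}$. The intervals of a template
are pairwise disjoint. Counting the choices of the five parameters shows that
each frame has at most $\lambda^{230}$ templates.

\begin{lemma}
\label{ltemp}
For every group $G$ and every $g\in\Gamma(G)$ there is a template $\tau(G,g)$
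of size $w_g$ in $F_g$ with the following property. However the slots are
filled, the operation in the $j$-th slot of $G$ with index $g$ is processed
within $I_j$.
\end{lemma}

\pf{Lemma \ref{ltemp}}
Let $i$ be the machine of $G$, put $\theta=\theta_i$, and let $s_0<s_1<\ldots$
be the start times of these slots in the draft. By (E3) there are $j_0$ and
$z\in[0,1]$ such that for all $j$,
$$
0\le s_j-\big(s_0+jt+z\cdot\mathbf 1[j\ge j_0]\big)\le\theta .
$$
Obtain $a,\hat t,\hat z$ by rounding $s_0-2\theta,t,z$ down to multiples of
$\lambda^{-50}$. Since $(w_g+2)\lambda^{-50}\le\theta$, we have
$s_j-4\theta\le a_j\le s_j-2\theta$ and $\hat t\ge t-\theta$. By Lemma
\ref{ldraft} and (R2), the operation in the $j$-th slot starts at time
$s_j\pm\theta$ and has length at most $t-10\theta$. Hence it is processed
within $I_j$. The intervals lie in $F_g$, as the slots are at distance at least
$h/4$ from its ends.
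\done

Let $F_g$ be an open frame of a job $J$. For a template $\tau$ in $F_g$, put
$$
d_\tau(J,g)=\frac{k_J}{\rho_J}
\sum_{\substack{e\in R(J,g)\\ \tau(G_e,g)=\tau}}\frac1{|G_e|},
\qquad
\pi_\tau(J,g)=\Big(1+\frac5\lambda\Big)d_\tau(J,g)+\lambda^{-231}.
$$
By Lemma \ref{lload}, $\sum_\tau\pi_\tau(J,g)<1$. Independently for all jobs
and open frames, $J$ \textit{selects} the template $\tau$ in $F_g$ with
probability $\pi_\tau(J,g)$, and selects none with the remaining probability.

For $e\in G$ and $g\in\Gamma(G)$, put
$$
\beta(e,g)=\frac{b(J_e,g)}{\pi_{\tau(G,g)}(J_e,g)}
$$
if $F_g$ is an open frame of $J_e$ in which $J_e$ selects $\tau(G,g)$, and put
$\beta(e,g)=0$ otherwise. Then $0\le\beta(e,g)\le\lambda^{233}$ and
$\mathbb E\,\beta(e,g)=b(J_e,g)$.

\begin{lemma}
\label{lselect}
The selections can be made so that for every group $G$:
\begin{enumerate}[label=(S\arabic*)]
\item $\sum_{g\in\Gamma(G)}w_g\,\beta(e,g)=(1\pm3\gamma)|G|$ for every
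$e\in G$.
\item $\sum_{e\in G}\beta(e,g)=(1\pm2\gamma)|G|$ for every $g\in\Gamma(G)$.
\item $\sum_{e\in G}\beta(e,g)\,\beta(e,g')\ge|G|/2$ for all linked
$g,g'\in\Gamma(G)$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lselect}}
Put $q=|\Gamma(G)|\ge\lambda^{900}$. By (D1) and (D2),
$|G|=(1\pm O(\lambda^{-11}))\bar wq$. Apply (F2) to the progressions in (D1).
Their ends contribute only $O(\lambda^2\bar w)$, so the sum in (S1) has mean
$(1\pm2\gamma)|G|$. It consists of $q$ independent terms, each at most
$2\bar w\lambda^{233}$.

By (F3) and (F4), the sums in (S2) and (S3) have means $(1\pm\gamma)|G|$ and at
least $|G|$, respectively. They consist of $|G|\ge\lambda^{1000}$ independent
terms, each at most $\lambda^{466}$. By Hoeffding's inequality, each single
condition fails with probability at most $e^{-\lambda}$. The dependencies are
bounded as in Lemma \ref{lframes}, and the Local Lemma applies.
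\done

\subsection{An exact fractional assignment}

Fix these selections. For $e\in G$ and $g\in\Gamma(G)$, define
$$
f(e,g)=w_g\,\beta(e,g)/|G|.
$$
By (S1) and (S2), $f$ is approximately a fractional assignment of the
operations of $G$ to frames. We now make it exact. This is the reason for
having two possible values of $k_J$.

\begin{lemma}
\label{lexact}
For every group $G$ there are numbers $y(e,g)=(1\pm1/\lambda)f(e,g)$ such that
$$
\sum_{g\in\Gamma(G)}y(e,g)=1\quad(e\in G),\qquad
\sum_{e\in G}y(e,g)=w_g\quad(g\in\Gamma(G)).
$$
\end{lemma}

\pf{Lemma \ref{lexact}}
Put $q=|\Gamma(G)|$, and divide each row of the matrix $f$ by its sum. This
multiplies the entries by $1\pm O(\gamma)$. Column $g$ now has sum
$w_g+\epsilon_g$, where $|\epsilon_g|=O(\gamma\bar w)$ and
$\sum_g\epsilon_g=0$. Let $S$ be the sum of the positive $\epsilon_g$. We may
assume that $S>0$.

Call $g''\in\Gamma(G)\setminus\{g,g'\}$ a \textit{mediator} for $(g,g')$ if
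$$
g''\equiv g\pmod{\lambda+1}\qquad\text{and}\qquad
g''\equiv g'\pmod{\lambda+2}.
$$
The set $\Gamma(G)$ contains a progression with difference $\lambda$ and at
least $q/2$ terms. By the Chinese Remainder Theorem, every pair has at least
$q/(3\lambda^2)$ mediators.

Whenever $\epsilon_g>0>\epsilon_{g'}$, send an amount
$\epsilon_g|\epsilon_{g'}|/S$ from column $g$ to column $g'$, divided equally
among the two-step routes through their mediators. This corrects all column
sums. Only linked columns exchange mass, and the total amount exchanged between
any two is $O(\gamma\lambda^2\bar w/q)$.

To move an amount between linked columns $g$ and $g''$, let each row $e$ move a
share proportional to $\beta(e,g)\beta(e,g'')$. This preserves the row sums. By
(S3), the entry $(e,g)$ changes in total by at most
$$
O\Big(\frac{\gamma\lambda^2\bar w}{q}\Big)\cdot\frac{\beta(e,g)}{|G|}
\sum_{g''\in\Gamma(G)}\beta(e,g'').
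$$
By (S1) and (D2), the last sum is $O(\lambda|G|/\bar w)=O(\lambda q)$. Since
$\bar w\le5\lambda w_g$, the change is
$O(\gamma\lambda^4)f(e,g)=O(\lambda^{-2})f(e,g)$, as needed.
\done

\subsection{Rounding}

\pf{Theorem \ref{tmain}}
By integrality, for every group $G$ there is a random assignment of its
operations to $\Gamma(G)$ in which exactly $w_g$ operations go to $g$, and $e$
goes to $g$ with probability $y(e,g)$. Choose these assignments independently
for all groups. An operation $e$ can go to $g$ only if $\beta(e,g)>0$. In that
case $F_g$ is an open frame of $J_e$, and $J_e$ has selected $\tau(G_e,g)$ in
it.

Let $F_g$ be an open frame of $J$ in which $J$ has selected a template $\tau$
of size $w$. The operations of $J$ lie in distinct groups, so the number of
them that go to $g$ is a sum of independent indicators. By Lemma \ref{lexact}
its mean is at most
$$
\Big(1+\frac1\lambda\Big)\,w\,\frac{d_\tau(J,g)}{\pi_\tau(J,g)}
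\le\frac{1+1/\lambda}{1+5/\lambda}\,w\le\Big(1-\frac3\lambda\Big)w .
$$
If the mean is not zero, then $w\ge h/15$ by (D3). By Chernoff's inequality the
number exceeds $w$ with probability at most $e^{-w/\lambda^2}\le e^{-\lambda}$.
This bad event depends on at most $L$ groups, and each group is involved in at
most $L^3$ such events. By the Local Lemma, fix assignments that avoid all of
them.

Now fix $g\in\Gamma$ and a template $\tau$ of size $w$ in $F_g$. Form a
bipartite graph with the groups $G$ satisfying $\tau(G,g)=\tau$ on one side and
the jobs on the other. For each operation $e$ of such a group that goes to $g$,
add an edge between $G_e$ and $J_e$. Every group has degree exactly $w$, and
every job has degree at most $w$. By K\H{o}nig's theorem the edges can be
properly colored with $0,\ldots,w-1$. Put an operation of color $j$ in the
$j$-th slot with index $g$ of its group. Doing this for all $g$ and $\tau$
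fills every slot with exactly one operation.

Let every machine process its sequence from time $0$ with no idle time. All
machines finish at time $L$. It remains to check that the operations of a job
$J$ do not overlap. By Lemma \ref{ldraft}, an exceptional operation $e$ on
machine $i$ is processed within
$$
[r_e-\theta_i,\ r_e+1+2\theta_i+p_e)\subseteq W_e .
$$
By (E1), these intervals are disjoint and lie in reserved frames of $J$. By
Lemma \ref{ltemp}, the regular operations of $J$ that go to $g$ are processed
in distinct intervals of one template, inside the open frame $F_g$. As the
frames of $J$ are disjoint, the schedule is feasible. Removing the jobs added
in Section 2 shows that the original instance is normal.

Finally, the proof is constructive. Since $L\le n$, the numbers of added jobs,
frames, windows, templates and bad events are polynomial in the size of the
input. The convex decomposition of $y$ and the edge colorings can be computed
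in polynomial time. In each of the four applications of the Local Lemma, the
variables can be sampled in expected polynomial time and the bad events can be
tested in polynomial time. The algorithm of Moser and Tardos \cite{MT} then
finds an outcome that avoids them in expected polynomial time.
\done

\pf{Theorem \ref{tmu}, upper bound}
Put $C'=\max\{2C,(2C)^{1/\alpha}\}$. We claim that for $z\ge1$,
\begin{equation}
\label{ez}
L\ge z+C'z^{1-\alpha}\quad\text{implies}\quad z\le L-CL^{1-\alpha}.
\end{equation}
If $L<2z$, this holds because $CL^{1-\alpha}\le2Cz^{1-\alpha}$. If $L\ge2z$, it
holds because $L\ge C'$ gives $CL^{1-\alpha}\le L/2$. A job with at most $\mu$
operations has $\ell(J)+\mu(J)K\le2\mu K$. Apply (\ref{ez}) with $z=2\mu$ and
$L=M/K$, and then Theorem \ref{tmain}.
\done

\section{Lower bounds}

The case $b=0$ of the following argument recovers the bound of \cite{Se}. \\

\pf{Theorem \ref{tlow}}
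Put $v=1-\epsilon$ and $k=2a+b-3$. There are $a+b$ machines, and a special job
has one operation on each. On $a$ of the machines this operation has length
$1$, and there are $k$ further operations of length $v$. On the other $b$
machines it has length $\epsilon$, and there are $k+1$ further operations of
length $v$. Each further operation is a separate job. Every machine has load
$M=1+kv$.

In a schedule of length $M$ no machine is idle. Hence an operation of the
special job starts at a time $xv$, where $x$ is an integer with $0\le x\le k$
if the operation has length $1$, and $0\le x\le k+1$ otherwise. Consider the
$k+2$ points $0,v,\ldots,(k+1)v$. Since $v<1$, each special operation of length
$1$ covers at least two of them, and each of length $\epsilon$ covers at least
one. These operations do not overlap, so $2a+b\le k+2=2a+b-1$, a contradiction.
\done

Taking $a=\mu$, $b=0$ and $\epsilon\to0$ gives $\eta^*(\mu)\ge2\mu-2$, which
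completes the proof of Theorem \ref{tmu}. Taking $a=1$ and $b=\mu-1$ gives the
lower bound in the second row of the table.

\section{Extensions and open problems}

\subsection{Generalizations}
Theorem \ref{tmain} yields a bound for all instances.

\begin{coro}
\label{call}
Let $\Lambda=\max_J\big(\ell(J)+\mu(J)K\big)$. Every instance has a schedule of
length at most $\max\{M,\ \Lambda+C'\Lambda^{1-\alpha}K^\alpha\}$.
\end{coro}

\pf{Corollary \ref{call}}
Add a machine whose load equals this maximum, made up of jobs with a single
operation of length at most $K$. Since $\Lambda\ge2K$, this changes neither $K$
nor $\Lambda$. By (\ref{ez}) with $z=\Lambda/K$, the new instance satisfies the
hypothesis of Theorem \ref{tmain}.
\done

Jobs and machines play symmetric roles in an open shop. Exchanging them in
Theorem \ref{tmain} gives a condition, in terms of the load and the number of
operations of each machine, under which the optimum is exactly the length of
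the longest job.

\subsection{Open questions}
We have determined $\eta^*(\mu)$ only asymptotically. Our constants are very
large, and the proof gives no useful numerical bound for small $\mu$. Is
$\eta^*(\mu)=2\mu+O(1)$, or even $2\mu-2$?

The criterion of Theorem \ref{tmain} charges $p+K$ for an operation of length
$p$. By Theorem \ref{tlow}, this charge is correct for jobs whose operations
have length $K$ or are very short. We do not know the correct charge for
intermediate lengths.

\end{document}
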